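\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rL}{\mathbf L}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\res}{{\restriction}}
\newcommand{\we}{{}^\frown}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\fo}{\mathrel{\mathtt{forc}}}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\begin{document}

\title{Definable $\Eo$ classes and the basis theorem\\ at arbitrary projective levels}
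\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any given $n\ge3$ we build a generic extension of $\rL$ in which some $\Eo$ class is lightface $\Pi^1_n$ and has no ordinal definable elements, although for $2\le k\le n$ every non-empty lightface $\Sigma^1_k$ set of reals, countable or not, contains a $\Delta^1_k$ real. Kanovei and Lyubetsky obtained such a class together with definable choice for countable $\Sigma^1_n$ sets, in a model where definable choice fails for an uncountable $\Pi^1_2$ set. Their theorem holds in an inner model of ours. In a limit version of the construction, the basis theorem holds at all levels $k\ge2$ and an ordinal definable $\Eo$ class has no ordinal definable elements.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Does a definable non-empty set of reals have a definable element? The question goes back to the 1905 correspondence of Baire, Borel, Hadamard and Lebesgue \cite{cinq}. Its classical positive answer is the \emph{basis theorem} of Novikov, Kondo and Addison: every non-empty lightface $\Sigma^1_2$ set contains a $\Delta^1_2$ real \cite[4E]{mos}. In $\rL$ the same holds for $\Sigma^1_k$ and $\Delta^1_k$ for all $k\ge2$. In a Cohen extension of $\rL$, however, the $\Pi^1_2$ set of nonconstructible reals does not even have an $\OD$ (ordinal definable) element.

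Kanovei and Lyubetsky showed that a $\Pi^1_2$ counterexample can be countable \cite{kl17}, and that it can be a class of the equivalence relation $\Eo$ of eventual equality on $2^\om$ \cite{kl15}. So at the second level the boundary is sharp: definable choice is possible in all $\Sigma^1_2$ sets, and it may be impossible in one $\Pi^1_2$ $\Eo$ class. They then moved the class to a higher level.

\begin{theorem}[Kanovei and Lyubetsky \cite{kl18}]\label{KL}
For each $n\ge3$ there is a generic extension $\rL[a]$, $a\in2^\om$, in which $a$ is minimal over $\rL$ and not $\OD$, the class $[a]_{\Eo}$ is $\Pi^1_n$, and all countable $\Sigma^1_n$ sets of reals belong to $\rL$.
\end{theorem}

The positive side of this theorem concerns countable sets only. In its model all $\OD$ reals are constructible, so the nonconstructible reals still form a $\Pi^1_2$ set without $\OD$ elements, however large $n$ is. Our main theorem removes the restriction to countable sets, and it gives the chosen element the same complexity as in $\rL$.

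\begin{theorem}\label{main}
Let $3\le n<\om$. There is a cardinal preserving generic extension of $\rL$, containing a real $a\in2^\om$, in which the following holds:
\begin{enumerate}
\item\label{m1} the class $[a]_{\Eo}$ is $\Pi^1_n$ and has no $\OD$ elements;
\item\label{m2} if $2\le k\le n$, then every non-empty $\Sigma^1_k$ set of reals contains a $\Delta^1_k$ real;
\item\label{m3} if $z$ is an $\OD$ real, then every non-empty $\Sigma^1_n(z)$ set of reals contains a $\Delta^1_n(z)$ real, and every countable $\Sigma^1_n(z)$ set consists of $\OD$ reals;
\item\label{m4} every planar $\Sigma^1_n$ set whose projection consists of $\OD$ reals has a $\Sigma^1_n$ uniformization, whereas some planar $\Pi^1_n$ set, whose projection consists of constructible reals and whose non-empty sections are $\Eo$ classes, has no real-ordinal definable uniformization;
\item\label{m5} the inner model $\rL[a]$ satisfies all claims of Theorem~\ref{KL}.
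\end{enumerate}
\end{theorem}

Thus the basis theorem can hold through any prescribed level and then fail on a single $\Eo$ class. By (\ref{m3}) and the Tarski--Vaught criterion, $\HOD$ is a $\Sigma^1_n$-elementary submodel of our extension; it plays the part that Shoenfield's theorem gives to $\rL$ when $n=2$. The construction also has a limit case.

\begin{theorem}\label{limit}
There is a cardinal preserving generic extension of $\rL$ in which some $\Eo$ class is $\OD$ and has no $\OD$ elements, while for every $k\ge2$ each non-empty $\Sigma^1_k$ set of reals contains a $\Delta^1_k$ real, and each countable $\Sigma^1_k$ set consists of $\OD$ reals.
\end{theorem}

\section{Related results and the Vitali relation}

In Theorem~\ref{main}, the constructibility and minimality clauses of Theorem~\ref{KL} have to be confined to an inner model. Indeed, (\ref{m1}) and (\ref{m2}) yield a nonconstructible $\Delta^1_3$ real $y$. Then $\{y\}$ is a countable $\Sigma^1_3$ set outside $\rL$, and $a\notin\rL[y]$ because $a\notin\OD$.

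Three further results are close to ours.

Kanovei and Lyubetsky \cite{kl19} proved a planar version of Theorem~\ref{KL}. A $\Pi^1_n$ set with $\Eo$ classes as sections has no real-ordinal definable uniformization, while boldface $\mathbf\Sigma^1_n$ sets with countable sections have $\mathbf\Delta^1_{n+1}$ uniformizations. All $\Delta^1_n$ reals of that model are constructible, so the basis theorem fails there for $\Sigma^1_3$. Our clause (\ref{m4}) allows arbitrary sections and keeps the level $\Sigma^1_n$, but it restricts the projection. We do not claim their positive statement for our model.

In \cite{kl21} the same authors defined a model with no lightface projective wellordering of the reals, in which each non-empty $\Sigma^1_k$ set contains a $\Delta^1_{k+1}$ real. Theorem~\ref{limit} lowers $\Delta^1_{k+1}$ to $\Delta^1_k$, and it replaces the absence of a wellordering by the stronger failure of $\OD$ choice in an $\Eo$ class.

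Hoffelner \cite{hof} obtained boldface $\mathbf\Sigma^1_3$ uniformization with a failure of lightface $\Sigma^1_4$ uniformization. Assuming sharps, he also obtained lightface $\Sigma^1_3$ uniformization with a $\Pi^1_3$ set that has no $\OD$ uniformization. Our theorems need no large cardinals, cover all levels, and have countable counterexamples, but they do not give full uniformization.

The transfer from $\Eo$ to Vitali classes, noted in \cite[\S2]{kl18}, takes the following form here.

\begin{corollary}
In the model of Theorem~\ref{main}, every non-smooth $\Delta^1_1$ equivalence relation $\mathsf E$ on $2^\om$ or $\mathbb R$, in particular the Vitali relation, has a $\Pi^1_n$ class without $\OD$ elements.
\end{corollary}

\begin{proof}
By \cite{hkl} there is a continuous reduction $f$ of $\Eo$ to $\mathsf E$. Being a code of such a reduction is a $\Pi^1_1$ property, so $f$ can be given a $\Delta^1_2$ code. A point $z$ belongs to $[f(a)]_{\mathsf E}$ iff the set $Y_z=\{y:f(y)\mathrel{\mathsf E}z\}$ is non-empty and included in $[a]_{\Eo}$. This is a $\Pi^1_n$ condition. If such a $z$ were $\OD$, then the $\Sigma^1_2(z)$ set $Y_z$ would have an $\OD$ element, contrary to (\ref{m1}).
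\end{proof}

\section{Structure of the proof}

In Sections \ref{cond}--\ref{prop} we define in $\rL$ a subforcing $\bP$ of a countable-support product of Silver forcing. The coordinates are grouped into \emph{blocks}, and each block has a \emph{level}. Level $\ell$ is governed by a $\Sigma^{\HC}_\ell$ tower of conditions, decreasing modulo finite sets. The tower defines the $\Eo$ class of each generic real that it governs.

Our model $N$ keeps only some of the generic reals (Section~\ref{model}). Each bit of a kept real determines which of two further reals is kept. In this way a block of level $\ell\le n-2$ becomes definable outright, and not just modulo $\Eo$ (Section~\ref{defin}). In a block of the top level $n-1$, only the first coordinate is governed by a tower. Its $\Eo$ class is therefore $\Pi^1_n$, but its elements remain undefinable (Section~\ref{homog}).

The central step is Lemma~\ref{reflect}: in a true $\Pi^1_{\ell+1}$ statement, blocks of higher levels can be replaced by blocks of level $\ell$. The witnesses so obtained lie in a submodel whose reals have a $\Sigma^1_{\ell+2}$ enumeration, and this gives the basis theorem without the loss of a level.

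Several ingredients are borrowed. The use of fusion along a diamond sequence is Jensen's \cite{jen}, and the $\Eo$-invariant Silver version is from \cite{kl15}. Making the construction of a forcing generic for definable sets is due to Harrington \cite{har} and Kanovei \cite{kan}. Many levels are combined in one product in \cite{kl21}. Coding by the presence or absence of generic reals goes back to \cite{js,har}. The relation $\fo$ of Section~\ref{aux} is adapted from \cite{kl18}. Our towers are suggested by the folklore factorization of Silver forcing into a $\sigma$-closed forcing and a forcing of Grigorieff's type \cite{gri}. The new points are the combination of definable and undefinable blocks of the same shape, and Lemma~\ref{reflect}.

\medskip\noindent\textbf{Definability conventions.}
The symbols $\Sigma_m,\Pi_m,\Delta_m$ ($m\ge1$) refer to parameter-free definability over $\HC$, the set of hereditarily countable sets. Boldface allows parameters in $\HC$. We use the following standard facts (see \cite[Chapters 13, 25]{jech}). These classes are closed under bounded quantifiers. A set of reals is $\Sigma_m$ iff it is $\Sigma^1_{m+1}$. Relations that are $\Pi^1_1$ in the codes are $\Delta_1$. If $\om_1^{\rL}=\om_1$, then a set which is $\Sigma_m$ in $\rL$ is $\Sigma_m$ in the universe.

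\section{Columns and conditions}\label{cond}

Fix $n$ with $3\le n\le\om$; the value $n=\om$ serves Theorem~\ref{limit}. Put $\nu=n-1$ if $n$ is finite, and $\nu=\om$ otherwise. \textbf{Sections \ref{cond}--\ref{prop} take place in $\rL$}, and ``least'' refers to the canonical wellordering.

\begin{definition}
A \emph{root} is a pair $r=\ang{\ell,\xi}$ with $1\le\ell\le\nu$ and $\xi<\om_1$. We call $\ell$ its \emph{level} and $\xi$ its \emph{index}. Roots of level $\nu$ are \emph{top} roots. The other roots, and their levels, are called \emph{coding}. Let $R$ be the set of roots, and let $T=(\om\times2)^{<\om}$, with the empty string $\La$.

Elements of $I=R\times T$ are \emph{columns}, and elements of $I\times\om$ are \emph{places}. The \emph{block} of $r$ is $\{r\}\times T$. For a coding level $\ell$, let $I_\ell$ be the union of the blocks of all roots of level $\ell$. Let $I_\nu=\{\ang{r,\La}:r\text{ is a top root}\}$. The remaining columns of top blocks are \emph{loose}.
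\end{definition}

\begin{definition}
A \emph{condition} is a countable partial function $p$ from $I\times\om$ to $2$ such that, for each column $i$, the partial function $p_i(k)=p(i,k)$ has co-infinite domain. Places outside $\dom p$ are \emph{vacant} in $p$. The set $\bS$ of conditions is ordered by: $q\le p$ iff $q\supseteq p$. Put $[p]=\{y\in2^{I\times\om}:p\subseteq y\}$.

We say that $p$ \emph{lives on} $J\subseteq I$ if $\dom p\subseteq J\times\om$, and we write $p\res J$ for the restriction of $p$ to $J\times\om$. Let $|p|$ be the set of roots whose blocks are used by $p$.

Write $f\subseteq^*g$ if $f\setminus g$ is finite, and $q\le^*p$ if $p_i\subseteq^*q_i$ for all $i\in I$.
\end{definition}

Let $p\lhd q$ be the function equal to $p$ on $\dom p$ and to $q$ on $\dom q\setminus\dom p$. If $q$ lives on $J$ and $q\le^*p\res J$, then $p\lhd q$ is a condition extending $p$, and in each column of $J$ it differs from $q$ at finitely many places only.

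\begin{lemma}\label{bound}
A countable set of conditions which live on $J$ and are pairwise $\le^*$-comparable has a $\le^*$-lower bound living on $J$.
\end{lemma}

\begin{proof}
It suffices to treat a sequence $p^0\ge^*p^1\ge^*\cdots$. For each column $i$ used by the sequence, choose $k_0<k_1<\cdots$ so that $k_j\notin\dom p^j_i$ and $p^m_i\res[k_j,\om)\subseteq p^j_i$ for all $m\le j$. Put $q_i=\bigcup_jp^j_i\res[k_j,k_{j+1})$. Then no $k_j$ is in $\dom q_i$, and $p^m_i\subseteq^*q_i$ for all $m$.
\end{proof}

For $D\subseteq\bS$, write $q\sqsubseteq_kD$ if there is a set $F$ of at most $k$ places, vacant in $q$, such that $q\cup t$ extends a member of $D$ for every $t\in2^F$.

\begin{lemma}[fusion]\label{fusion}
Let $\varnothing\ne J\subseteq I$ be countable. Let $Q$ be a countable set of conditions living on $J$, closed under adding or erasing finitely many values in $J\times\om$. Suppose that $p\in Q$, that $D_k\subseteq Q$ is dense in $Q$ for each $k<\om$, and that $C\subseteq\bS$ is a countable set such that $\{p'\in Q:p'\le^*v\}$ is dense in $Q$ for each $v\in C$. Then there is a condition $q$ living on $J$ such that
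\begin{equation}\label{fus}
q\le p,\qquad q\le^*v\ \text{ for all }v\in C,\qquad q\sqsubseteq_kD_k\ \text{ for all }k,
\end{equation}
and the sets $F$ witnessing the last claim lie in $J\times\om$.
\end{lemma}

\begin{proof}
List $C\cup\{\varnothing\}$ as $v^0,v^1,\dots$, and list $J$ as $i_0,i_1,\dots$ with each column repeated infinitely often. We define $p=p^0\ge p^1\ge\cdots$ in $Q$ and sets $F_0\subseteq F_1\subseteq\cdots$, where $F_k$ consists of $k$ places vacant in $p^k$.

Given $p^k$ and $F_k$, go through all $t\in2^{F_k}$. For each $t$, add $t$ to the current condition, extend the result to a member of $D_k$, and erase the values on $F_k$. After this, extend to a member of $Q$ which is $\le^*v^k$, and erase the values on $F_k$ once more. Call the result $p^{k+1}$. Obtain $F_{k+1}$ from $F_k$ by adding a new place of column $i_k$ vacant in $p^{k+1}$.

All places of $\bigcup_kF_k$ are vacant in $q=\bigcup_kp^k$. So $q$ is a condition, and it satisfies \eqref{fus}.
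\end{proof}

\section{The towers}\label{tow}

Fix a $\Delta_1$ sequence of sets $S_\delta\subseteq\rL_\delta$, $\delta<\om_1$, such that for every $X\subseteq\HC$ the set $\{\delta:S_\delta=X\cap\rL_\delta\}$ is stationary. Jensen's diamond sequence \cite[Theorem 13.21]{jech}, transferred to $\HC=\rL_{\om_1}$ by the canonical enumeration, is of this kind. (Its recursion picks, at each limit step, the least pair with a bounded property, and such a pair always exists.) We code a finite tuple of subsets of $\HC$ by their disjoint sum, a single object by its singleton, and a sequence of sets $D_k$ by $\{\ang{k,q}:q\in D_k\}$.

A \emph{pattern} is a partial function $c$ from $T\times\om$ to $2$ such that each $c(s,\cdot)$ has co-infinite domain. By $c^r$ we denote the condition obtained by writing $c$ on the block of $r$. Let $J_\delta$ be the set of columns whose roots have index $<\delta$.

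We assign to each $\delta<\om_1$ a finite \emph{rank} less than $\nu$ and a \emph{proposal} $q^\delta\in\bS$. Simultaneously we define sets $V_\ell$ and $\bP_\ell$ for $1\le\ell\le\nu$. This is a recursion on levels: proposals of rank $m\ge1$ use $\bP_m$, while $V_\ell$ and $\bP_\ell$ use only proposals of rank $<\ell$.

\begin{definition}[proposals]\label{propos}
(A) Suppose that $S_\delta$ codes a tuple
\[
\ang{0,\,Q,\,C,\,\ang{D_k}_{k<\om},\,p,\,\ang{c_j}_{j<\om}},
\]
where the $c_j$ are patterns and the hypotheses of Lemma~\ref{fusion} hold with $J=J_\delta$. Then $\delta$ has rank $0$. Its proposal is the least condition which satisfies \eqref{fus} and extends $c_j^{\ang{\ell,\delta+j}}$ for all $j<\om$ and all coding levels $\ell$. Such a condition exists by Lemma~\ref{fusion}, because the blocks of the roots $\ang{\ell,\delta+j}$ are disjoint from $J_\delta$.

(B) Suppose that $S_\delta$ codes a tuple $\ang{m,C,p,\theta,z}$, where $1\le m<\nu$, $C\subseteq\bS$, $p\in\bS$, and $\theta$ is a $\Sigma_m$ formula. Then $\delta$ has rank $m$. Let $\bar p$ be the least condition such that $\bar p\le p$, $\bar p$ agrees with $p$ on $I_1\cup\dots\cup I_m$, and $\bar p\le^*v$ for all $v\in C$. If there is none, put $q^\delta=\varnothing$. Otherwise let $q^\delta$ be the least $q\in\bP_m$ with $q\le\bar p$ and $\HC\models\theta(q,z)$, and let $q^\delta=\bar p$ if there is no such $q$.

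(C) In all other cases $\delta$ has rank $0$ and $q^\delta=\varnothing$.
\end{definition}

\begin{definition}[towers]
By recursion on $\delta$, call $\delta$ \emph{$\ell$-accepted} if its rank is less than $\ell$ and $q^\delta\res I_\ell\le^*q^\gamma\res I_\ell$ for all $\ell$-accepted $\gamma<\delta$. Put
\begin{align*}
V_\ell&=\{q^\delta\res I_\ell:\delta\text{ is $\ell$-accepted}\},\\
\bP_\ell&=\{p\in\bS:\text{for each level }\ell'\le\ell\text{ there is }v\in V_{\ell'}\text{ with }v\le^*p\res I_{\ell'}\}.
\end{align*}
Our forcing is $\bP=\bP_\nu$. We also put $V=\bigcup_\ell V_\ell$.
\end{definition}

Each $V_\ell$ is non-empty, since $0$ is $\ell$-accepted, and its members are pairwise $\le^*$-comparable. Note that $\bP\subseteq\bP_\ell$, and that $\bP_\ell$ puts no restriction on the columns outside $\bigcup_{\ell'\le\ell}I_{\ell'}$.

\begin{lemma}\label{def}
If $\ell\le\nu$ is finite, then $V_\ell$ and $\bP_\ell$ are $\Sigma_\ell$.
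\end{lemma}

\begin{proof}
The rank function is $\Delta_1$. On ordinals of rank $0$, the proposal is the least witness of a $\Delta_1$ relation which always has one, so its graph is $\Sigma_1$. If $\bP_m$ is $\Sigma_m$, then on ordinals of rank $m$ the graph is $\Sigma_{m+1}$, since each case of (B) is described by $\Sigma_m$ and $\Pi_m$ statements. So, by induction on $\ell$, the map $\delta\mapsto q^\delta$ is $\Sigma_\ell$ on ordinals of rank $<\ell$. Now $v\in V_\ell$ iff there exist $\delta$, the sequence of these proposals up to $\delta$, and a subset of $\delta+1$ obeying the recursion for acceptance, such that $\delta$ belongs to this subset and $v=q^\delta\res I_\ell$. This is $\Sigma_\ell$, and the claim for $\bP_\ell$ follows.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item\label{b1} If $p\in\bP$, $p'\in\bS$ and $p\le^*p'$, then $p'\in\bP$. In particular, $\bP$ is closed under weakening and under finite changes in each of countably many columns.
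\item\label{b2} If $v\in V$, then $\{p\in\bP:p\le^*v\}$ is dense in $\bP$.
\item\label{b3} If $J\subseteq I$, then $\bP$ is the product of $\bP\res J=\{p\res J:p\in\bP\}$ and $\bP\res(I\setminus J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{b1}) holds because $\le^*$ is transitive. For (\ref{b2}), let $v\in V_\ell$ and $p\in\bP$. Some $v'\in V_\ell$ satisfies both $v'\le^*v$ and $v'\le^*p\res I_\ell$. Then $p\lhd v'$ is in $\bP$, extends $p$, and is $\le^*v$. For (\ref{b3}), given conditions in the two factors, take at each level the lower of their two witnesses in $V_\ell$. It is a witness for their union.
\end{proof}

\section{Cardinal preservation and other forcing properties}\label{prop}

Call $\delta$ \emph{closed} if $\rL_\delta$ is an elementary submodel of $\ang{\HC;\in,\bP,V}$ and $q^\gamma\in\rL_\delta$ for all $\gamma<\delta$. Closed ordinals contain a club. For such a $\delta$ we have $J_\delta=I\cap\rL_\delta$, and the following holds.
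\begin{itemize}
\item[$(*)$] If $\delta$ has rank $<\ell$ and $q^\delta\le^*v$ for all $v\in V_\ell\cap\rL_\delta$, then $\delta$ is $\ell$-accepted, so that $q^\delta\res I_\ell\in V_\ell$.
\end{itemize}

\begin{lemma}\label{master}
Let $p\in\bP$ and $\alpha<\om_1$. Let $D_k$, $k<\om$, be dense subsets of $\bP$, and let $c_j$, $j<\om$, be patterns. Then there are $\delta>\alpha$ and $q\le p$ in $\bP$ such that $q\sqsubseteq_kD_k$ for all $k$, and $q$ extends $c_j^{\ang{\ell,\delta+j}}$ for all $j$ and all coding levels $\ell$.
\end{lemma}

\begin{proof}
Choose a closed $\delta>\alpha$ such that $p$ and $\ang{c_j}_{j<\om}$ belong to $\rL_\delta$, each $D_k\cap\rL_\delta$ is dense in $\bP\cap\rL_\delta$, and $S_\delta$ codes
\[
\ang{0,\ \bP\cap\rL_\delta,\ V\cap\rL_\delta,\ \ang{D_k\cap\rL_\delta}_{k<\om},\ p,\ \ang{c_j}_{j<\om}}.
\]
By Lemma~\ref{basic} and elementarity, case (A) of Definition~\ref{propos} applies. By $(*)$, $\delta$ is $\ell$-accepted for every $\ell$. Hence $q=q^\delta$ belongs to $\bP$, and it is as required.
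\end{proof}

\begin{lemma}\label{decide}
Let $1\le m<\nu$, and let $D\subseteq\bS$ be $\mathbf\Sigma_m$. The conditions $q\in\bP$ which either belong to $D$ or have no extension in $D\cap\bP_m$ are dense in $\bP$.
\end{lemma}

\begin{proof}
Let $p\in\bP$, and let $D$ be defined by a $\Sigma_m$ formula $\theta(\cdot,z)$. Choose a closed $\delta$ such that $p,z\in\rL_\delta$ and $S_\delta$ codes $\ang{m,C,p,\theta,z}$, where $C=\bigcup_{\ell>m}V_\ell\cap\rL_\delta$.

For each level $\ell>m$, Lemma~\ref{bound} gives a $\le^*$-lower bound $w^\ell$ of $V_\ell\cap\rL_\delta$ living on $I_\ell$. By elementarity $w^\ell\le^*p\res I_\ell$. So $p\lhd\bigcup_{\ell>m}w^\ell$ satisfies the requirements for $\bar p$ in case (B), and therefore $\bar p$ exists.

In both alternatives of (B) we have $q^\delta\le\bar p\le p$ and $q^\delta\in\bP_m$. By $(*)$, $\delta$ is $\ell$-accepted for all $\ell>m$. Hence $q^\delta\in\bP$. By its definition, $q^\delta$ belongs to $D$ or has no extension in $D\cap\bP_m$.
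\end{proof}

\begin{corollary}\label{card}
$\bP$ preserves cardinals, and each function in $\om^\om$ in a $\bP$-generic extension is bounded by a function in $\rL$.
\end{corollary}

\begin{proof}
Let $\dot f$ name a function from $\om$ to the ordinals, and let $D_k$ consist of the conditions deciding $\dot f(k)$. If $q\in\bP$ and $q\sqsubseteq_kD_k$, then the corresponding conditions $q\cup t$ form a maximal antichain below $q$. So $q$ leaves at most $2^k$ possible values for $\dot f(k)$. By Lemma~\ref{master}, the bounding claim holds and $\om_1$ is preserved. Larger cardinals are preserved since $\bP$ has size $\aleph_1$.
\end{proof}

\begin{corollary}\label{borel}
Let $Z\subseteq2^{I\times\om}$ be a Borel set depending on countably many places. The conditions $q\in\bP$ with $[q]\subseteq Z$ or $[q]\cap Z=\varnothing$ are dense in $\bP$.
\end{corollary}

\begin{proof}
Use induction on $Z$. Sets depending on one place, and complements, are clear. Let $Z=\bigcup_kZ_k$, and let $D_k$ be the dense set corresponding to $Z_k$. Below a given condition find $q\in\bP$ with $q\sqsubseteq_kD_k$ for all $k$. If for some $k$ one of the corresponding sets $[q\cup t]$ is included in $Z_k$, then $q\cup t$ is as required. Otherwise $[q]$ is disjoint from every $Z_k$.
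\end{proof}

\section{Generic model}\label{model}

From now on $G\subseteq\bP$ is generic over $\rL$. Then $x=\bigcup G$ belongs to $2^{I\times\om}$; let $x_i(k)=x(i,k)$. A condition which does not extend $p$ has a finite extension contradicting $p$. So $G=\{p\in\bP:p\subseteq x\}$ and $\rL[G]=\rL[x]$. By Lemma~\ref{basic}(\ref{b3}) and the product forcing theorem,
\begin{equation}\label{indep}
x_i\notin\rL[x\res(I\setminus\{i\})]\qquad\text{for every }i\in I.
\end{equation}

\begin{lemma}\label{class}
Let $i\in I_\ell$ and $y\in2^\om\cap\rL[G]$. Then $y\mathrel{\Eo}x_i$ iff $v_i\subseteq^*y$ for all $v\in V_\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(\ref{b2}), $v_i\subseteq^*x_i$ for all $v\in V_\ell$. This gives one direction.

Suppose that $v_i\subseteq^*y$ for all $v\in V_\ell$, but $y$ differs from $x_i$ infinitely often. By Corollary~\ref{card} there is a partition of $\om$ into finite intervals, lying in $\rL$, such that $y$ differs from $x_i$ on every interval. Let $D_k$ be the dense set of $p\in\bP$ such that $\dom p_i$ includes at least $2k$ of the intervals. Take $q\in\bP$ with $q\sqsubseteq_kD_k$ for all $k$. Then $\dom q_i$ includes at least $k$ intervals for every $k$, hence infinitely many. The same is true of $\dom v_i$, where $v\in V_\ell$ and $v\le^*q\res I_\ell$. As $v_i\subseteq^*x_i$ and $v_i\subseteq^*y$, the reals $x_i$ and $y$ agree on some interval, a contradiction.
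\end{proof}

\begin{definition}[selected columns]
For $b\in2^{\om^{<\om}\times\om}$ define nodes $s_u[b]\in T$, $u\in\om^{<\om}$, by
\[
s_\La[b]=\La,\qquad s_{u\we k}[b]=s_u[b]\we\ang{k,b(u,k)}.
\]
For $y\in2^{I\times\om}$ and $r\in R$, let $b_r(y)$ be the unique $b$ satisfying
\begin{equation}\label{rec}
b(u,k)=y(\ang{r,s_u[b]},k)\qquad\text{for all }u,k.
\end{equation}
The columns $\ang{r,s_u[b_r(y)]}$ are said to be \emph{selected} by $y$.
\end{definition}

Thus $\ang{r,\La}$ is always selected, and $\ang{r,s\we\ang{k,\varepsilon}}$ is selected iff $\ang{r,s}$ is selected and $y(\ang{r,s},k)=\varepsilon$. The object $b_r(y)$ is a re-indexing of the restriction of $y$ to the selected columns of the block. It depends continuously on $y$, and it does not change if $y$ is altered on unselected columns.

\begin{definition}[the models]
Put $b_r=b_r(x)$. For $A\subseteq R$, $A\in\rL$, let
\[
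X_A=\{\ang{r,u,k}:r\in A,\ b_r(u,k)=1\},\qquad N_A=\rL[X_A].
\]
Our model is $N=N_R$. Let $M=N_A$ for the set $A$ of all coding roots. For a coding level $\ell$, let $M_\ell=N_A$ for the set $A$ of all roots of level $\le\ell$. Finally, let $a_\xi=x_{\ang{\ang{\nu,\xi},\La}}$ and $a=a_0$. All $a_\xi$ belong to $N$.
\end{definition}

Being a model of ZFC between $\rL$ and $\rL[G]$, $N$ is a generic extension of $\rL$ \cite[Lemma 15.43]{jech}, and it has the same cardinals. If $n$ is finite then $M=M_{n-2}$.

Let $X_{A,\alpha}$ be the part of $X_A$ concerning roots of index $<\alpha$. For $\alpha,\beta,\gamma<\om_1$, let $g_A(\alpha,\beta,\gamma)$ be the $\gamma$-th real of $\rL_\beta[X_{A,\alpha}]$ in the canonical order, or the zero real if there is none. Since $X_A\subseteq\rL_{\om_1}$ and $\om_1$ is preserved, the condensation argument shows that
\begin{equation}\label{cond-eq}
2^\om\cap N_A=\{g_A(\alpha,\beta,\gamma):\alpha,\beta,\gamma<\om_1\}.
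\end{equation}

A \emph{name} will be a pair $\tau=\ang{\ang{r_j}_{j<\om},f}\in\rL$, where the $r_j$ are roots and $f$ is a code of a Borel map $(2^{\om^{<\om}\times\om})^\om\to2^\om$. Its \emph{value} at $y\in2^{I\times\om}$ is $\tau[y]=f(\ang{b_{r_j}(y)}_{j<\om})$. In $\rL$ the set of names is $\Delta_1$.

\begin{lemma}\label{names}
If $A\ne\varnothing$, the reals of $N_A$ are exactly the values $\tau[x]$ of names all of whose roots are in $A$.
\end{lemma}

\begin{proof}
Such values clearly lie in $N_A$. Conversely, fix $\alpha,\beta,\gamma$; they are countable in $\rL$. Then $g_A(\alpha,\beta,\gamma)$ is obtained from the $b_r$, for $r\in A$ of index $<\alpha$, by a Borel map coded in $\rL$. Apply \eqref{cond-eq}.
\end{proof}

\section{Definability of the coding blocks}\label{defin}

\begin{lemma}\label{single}
Let $r$ be a coding root of level $\ell$. Then $b_r$ is the only $b\in N\cap2^{\om^{<\om}\times\om}$ such that
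\[
v_{\ang{r,s_u[b]}}\subseteq^*b(u,\cdot)\qquad\text{for all }u\in\om^{<\om}\text{ and }v\in V_\ell.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{class}, $b_r$ has this property. Suppose that $b\in N$ has it, and let $i=\ang{r,s_u[b]}$. By Lemma~\ref{class}, $b(u,\cdot)\mathrel{\Eo}x_i$, so $x_i\in N$.

If $i$ were not selected by $x$, then replacing $x_i$ by zeros would change none of the $b_{r'}$, $r'\in R$. We would have $N\subseteq\rL[x\res(I\setminus\{i\})]$, contrary to \eqref{indep}. So all columns $\ang{r,s_u[b]}$ are selected by $x$. The fact that $\ang{r,s_{u\we k}[b]}$ is selected implies $b(u,k)=x(\ang{r,s_u[b]},k)$. Thus $b$ satisfies \eqref{rec} for $x$, and $b=b_r$.
\end{proof}

\begin{corollary}\label{enum}
For each coding level $\ell$ there is a map $g_\ell\in M_\ell$ of $\om_1$ onto $2^\om\cap M_\ell$ whose graph is $\Sigma_{\ell+1}$ in $N$.
\end{corollary}

\begin{proof}
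Let $A$ be the set of roots of level $\le\ell$. By Lemmas \ref{def} and \ref{single}, the relation ``$r\in A$ and $b=b_r$'' is $\Pi_\ell$ in $N$. Hence so is the relation $X=X_{A,\alpha}$ between $X$ and $\alpha$. Therefore $g_A$ has a $\Sigma_{\ell+1}$ graph. Compose $g_A$ with the canonical bijection of $\om_1$ onto $\om_1^3$, and use \eqref{cond-eq}.
\end{proof}

\section{Homogeneity of the top blocks}\label{homog}

\begin{lemma}\label{hom}
Let $A\in\rL$ be a set of roots containing all coding roots. Every set of ordinals which is definable in $N$ from ordinals and elements of $N_A$ belongs to $N_A$.
\end{lemma}

\begin{proof}
Let $J$ be the union of the blocks of the roots outside $A$, and let $\bP'=\bP\res J$. Then $x\res J$ is $\bP'$-generic over $\rL[x\res(I\setminus J)]$, hence over $N_A$. For $y\in2^{J\times\om}$ put $N(y)=N_A[\ang{b_r(y)}_{r\notin A}]$, so that $N=N(x\res J)$.

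Given $p,q\in\bP'$, we shall strengthen them and find a transformation $y\mapsto y'$, coded in $\rL$, which induces an automorphism of $\bP'$ taking $p$ to $q$ and satisfies $N(y')=N(y)$. It follows that every statement about $N(\dot x\res J)$ with parameters in $N_A$ is decided over $N_A$ by the empty condition. This proves the lemma.

Work in $\rL$, and let $K=|p|\cup|q|$. Take $v\in V_\nu$ with $v\le^*p\res I_\nu$ and $v\le^*q\res I_\nu$, and let $v'$ be its restriction to the columns $\ang{r,\La}$, $r\in K$. Replace $p,q$ by $p\lhd v'$ and $q\lhd v'$. Adding finitely many values in each of these columns, arrange that $p_{\ang{r,\La}}$ and $q_{\ang{r,\La}}$ have the same domain; they differ at finitely many arguments only. Extend further so that, in all loose columns of the blocks of $K$, both $p$ and $q$ have infinite domains. The new conditions are in $\bP'$.

Fix $r\in K$. By recursion on $s\in T$ we define a node $\sigma(s)\in T$, a permutation $\beta_s$ of $\om$, and $h_s\in2^\om$. Put $\sigma(\La)=\La$ and $\beta_\La=\mathrm{id}$. For $s\ne\La$, let $\beta_s$ map $\dom p_{\ang{r,s}}$ onto $\dom q_{\ang{r,\sigma(s)}}$; both sets are infinite and co-infinite. With addition modulo $2$, put
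\[
h_s(k)=p_{\ang{r,s}}(k)+q_{\ang{r,\sigma(s)}}(\beta_s(k))\quad\text{for }k\in\dom p_{\ang{r,s}},
\]
and $h_s(k)=0$ for other $k$. Then let
\[
\sigma(s\we\ang{k,\varepsilon})=\sigma(s)\we\ang{\beta_s(k),\varepsilon+h_s(k)}.
\]
This $\sigma$ is a length preserving bijection of $T$. Define $y'$ on the block of $r$ by
\[
y'(\ang{r,\sigma(s)},\beta_s(k))=y(\ang{r,s},k)+h_s(k).
\]
Do this for all $r\in K$, and let $y'=y$ on the other blocks.

The transformation takes $p$ to $q$. It maps loose columns to loose columns, and it changes each column of $I_\nu$ at finitely many places only. So it induces an automorphism of $\bP'$. By induction on $s$, the column $\ang{r,s}$ is selected by $y$ iff $\ang{r,\sigma(s)}$ is selected by $y'$. Hence the restrictions of $y$ and $y'$ to their selected columns are obtained from one another by maps coded in $\rL$. Thus $N(y')=N(y)$.
\end{proof}

\begin{corollary}\label{hod}
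$M$ is the class $\HOD$ of $N$.
\end{corollary}

\begin{proof}
The sequence of towers is constructible, so by Lemma~\ref{single} the sequence of all $b_r$ with coding $r$ is $\OD$ in $N$. Hence $M\subseteq\HOD^N$. By Lemma~\ref{hom}, all sets of ordinals in $\HOD^N$ belong to $M$.
\end{proof}

\section{Auxiliary forcing relation}\label{aux}

We consider closed formulas of second order arithmetic, in $\Sigma^1_k$ or $\Pi^1_k$ normal form, with names in place of real parameters. For such a formula $\varphi$, let $\varphi[y]$ be the result of replacing each name $\tau$ by $\tau[y]$. If $\varphi$ is $\Pi^1_k$, let $\varphi^-$ be the $\Sigma^1_k$ normal form of its negation. In this section $k$ is finite and $1\le k\le\nu$.

\begin{definition}[in $\rL$]\label{forc}
For $p\in\bS$ define $p\fo\varphi$ as follows.
\begin{itemize}
\item[(I)] If $\varphi$ is $\Pi^1_1$, then $p\fo\varphi$ iff $\varphi[y]$ holds for all $y\in[p]$.
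\item[(II)] If $\psi$ is $\Pi^1_k$, then $p\fo\exists w\,\psi(w)$ iff $p\fo\psi(\tau)$ for some name $\tau$.
\item[(III)] If $\varphi$ is $\Pi^1_k$ and $k\ge2$, then $p\fo\varphi$ iff there is no $q\in\bP_{k-1}$ with $q\le p$ and $q\fo\varphi^-$.
\end{itemize}
\end{definition}

If $p\fo\varphi$ and $q\le p$, then $q\fo\varphi$. Note that the relation for $\Pi^1_k$ and $\Sigma^1_{k+1}$ formulas involves only the towers of levels $<k$.

\begin{lemma}[in $\rL$]\label{complex}
For a formula $\varphi$ of a fixed shape, $p\fo\varphi$ is a $\Sigma_k$ relation between $p$ and the names if $\varphi$ is $\Sigma^1_{k+1}$. It is $\Pi_{k-1}$ if $\varphi$ is $\Pi^1_k$ and $k\ge2$.
\end{lemma}

\begin{proof}
Relation (I) is $\Pi^1_1$ in the codes, since only countably many places matter. So it is $\Delta_1$. Proceed by induction, using in (III) that $\bP_{k-1}$ is $\Sigma_{k-1}$.
\end{proof}

\begin{lemma}\label{truth}
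Let $\varphi$ be $\Pi^1_k$ or $\Sigma^1_{k+1}$. Then $\varphi[x]$ is true in $N$ iff $p\fo\varphi$ for some $p\in G$.
\end{lemma}

\begin{proof}
\textbf{The $\Pi^1_1$ case.} If $p\in G$ and $p\fo\varphi$, then $\varphi[x]$ holds by $\Pi^1_1$ absoluteness. Conversely, assume $\varphi[x]$. The set $\{y:\varphi[y]\}$ depends on countably many places and is coanalytic with a code in $\rL$. Since $\om_1$ is preserved, $x$ belongs to one of its Borel constituents $Z$ with a code in $\rL$. By Corollary~\ref{borel} and absoluteness, $[p]\subseteq Z$ for some $p\in G$. Then $p\fo\varphi$.

\textbf{From $\Pi^1_k$ to $\Sigma^1_{k+1}$.} By Lemma~\ref{names}, the reals of $N$ are exactly the values $\tau[x]$. So this step follows from (II).

\textbf{From $\Sigma^1_k$ to $\Pi^1_k$, where $k\ge2$.} The set $\{q:q\fo\varphi^-\}$ is $\mathbf\Sigma_{k-1}$ in $\rL$, and $k-1<\nu$. By Lemma~\ref{decide}, some $p\in G$ satisfies $p\fo\varphi^-$ or $p\fo\varphi$. It is impossible that one member of $G$ forces $\varphi$ and another forces $\varphi^-$, because they have a common extension in $\bP\subseteq\bP_{k-1}$. So a member of $G$ forces $\varphi$ iff none forces $\varphi^-$. By the inductive hypothesis, this holds iff $\varphi[x]$ is true in $N$.
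\end{proof}

\section{Invariance and reflection}

A permutation $\pi\in\rL$ of $R$ acts on columns by $\ang{r,s}\mapsto\ang{\pi r,s}$, and hence on conditions and on points of $2^{I\times\om}$. It acts on names by $\ang{\ang{r_j}_j,f}\mapsto\ang{\ang{\pi r_j}_j,f}$, and hence on formulas. We have $(\pi\tau)[\pi y]=\tau[y]$.

\begin{lemma}\label{inv}
Let $\ell$ be a coding level, and let $\pi$ fix all roots of level $<\ell$. If $k\le\ell$ and $\varphi$ is $\Pi^1_k$ or $\Sigma^1_{k+1}$, then $p\fo\varphi$ iff $\pi p\fo\pi\varphi$.
\end{lemma}

\begin{proof}
Use induction on $\varphi$. Clause (I) is invariant because $(\pi\varphi)[\pi y]$ coincides with $\varphi[y]$. Clause (II) is invariant because $\pi$ permutes the names. Clause (III) is invariant because $k-1<\ell$, so that $\pi$ maps $\bP_{k-1}$ onto itself.
\end{proof}

The next lemma concerns $\Pi^1_{\ell+1}$ formulas. These are beyond the reach of Lemma~\ref{inv}, and indeed they can define the blocks of level $\ell$. Still, a true formula of this class stays true when higher blocks are moved to suitably chosen blocks of level $\ell$.

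\begin{lemma}[reflection]\label{reflect}
Let $\ell$ be a coding level, and let $\psi$ be a $\Pi^1_{\ell+1}$ formula such that $\psi[x]$ is true in $N$. Then there is a permutation $\pi\in\rL$ of $R$ such that
\begin{enumerate}
\item $\pi$ fixes all roots of level $\le\ell$ which occur in $\psi$;
\item $\pi$ sends all other roots occurring in $\psi$ to roots of level $\ell$;
\item $(\pi\psi)[x]$ is true in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{truth}, fix $p\in G$ with $p\fo\psi$. In $\rL$, let $B=\{r_j:j<\om\}$ be a set of roots of level $>\ell$, listed without repetitions, which contains all such roots occurring in $\psi$. Let $c_j$ be the pattern of $p$ on the block of $r_j$. Let $\alpha<\om_1$ exceed the indices of all roots in $B$, in $|p|$, and in $\psi$.

By Lemma~\ref{master} and genericity, there is $\delta>\alpha$ such that some member of $G$ extends $p$ and all the conditions $c_j^{\ang{\ell,\delta+j}}$. Put $B'=\{\ang{\ell,\delta+j}:j<\om\}$. Let $\pi$ exchange $r_j$ with $\ang{\ell,\delta+j}$ for each $j$, and fix all other roots. Then (i) and (ii) hold, and $\pi p\in G$.

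Suppose that (iii) fails. By Lemma~\ref{truth} there is $q\in G$ with $q\le\pi p$ and $q\fo\pi\psi^-$. The formula $\psi^-$ is $\Sigma^1_{\ell+1}$, and $\pi$ is an involution fixing the roots of level $<\ell$. So Lemma~\ref{inv} gives
\[
\pi q\le p\qquad\text{and}\qquad\pi q\fo\psi^-.
\]
This is not yet a contradiction, since on the blocks of $B'$ the condition $\pi q$ need not conform to the tower $V_\ell$. But these blocks are used neither by $p$ nor by $\psi$, so their content can be moved away.

In $\rL$, choose a countably infinite set $B''$ of top roots which are not in $|\pi q|$ and do not occur in $\psi$. Let $\rho\in\rL$ exchange $B'$ with $B''$ and fix all other roots. Then $\rho p=p$ and $\rho\psi=\psi$. By Lemma~\ref{inv} again, the condition $q'=\rho\pi q$ satisfies
\[
q'\le p\qquad\text{and}\qquad q'\fo\psi^-.
\]
Now $q'$ is empty on the blocks of $B'$. All other roots of level $\le\ell$ are fixed by both $\pi$ and $\rho$, so on their blocks $q'$ agrees with $q\in\bP$. Therefore $q'\in\bP_\ell$. By clause (III), this contradicts $p\fo\psi$.
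\end{proof}

\section{The final argument}

\begin{lemma}[in $N$]\label{unif}
Let $\ell$ be a coding level.
\begin{enumerate}
\item\label{u1} Each $\Sigma^1_{\ell+2}$ set $P\subseteq2^\om\times2^\om$ includes a $\Sigma^1_{\ell+2}$ function with domain $M_\ell\cap\dom P$ and values in $M_\ell$.
\item\label{u2} If $z\in2^\om\cap M_\ell$, then each non-empty $\Sigma^1_{\ell+2}(z)$ set of reals contains a $\Delta^1_{\ell+2}(z)$ real which belongs to $M_\ell$.
\item\label{u3} If $z\in2^\om\cap M_\ell$, then each countable $\Sigma^1_{\ell+2}(z)$ set of reals is included in $M_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{u1}) Let $P=\{\ang{z,y}:\exists w\,\psi(z,y,w)\}$, where $\psi$ is $\Pi^1_{\ell+1}$. Let $z\in M_\ell\cap\dom P$. By Lemma~\ref{names} there are names $\tau_0,\tau_1,\tau_2$ such that $\tau_0[x]=z$, the roots of $\tau_0$ have level $\le\ell$, and $\psi(\tau_0,\tau_1,\tau_2)[x]$ is true. Apply Lemma~\ref{reflect}. We get $\pi\tau_0=\tau_0$, and the reals $y=(\pi\tau_1)[x]$ and $w=(\pi\tau_2)[x]$ belong to $M_\ell$ and satisfy $\psi(z,y,w)$.

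View the real $g_\ell(\eta)$ of Corollary~\ref{enum} as a pair $\ang{y_\eta,w_\eta}$. For $z\in M_\ell\cap\dom P$ put $F(z)=y_\eta$, where $\eta$ is least such that $\psi(z,y_\eta,w_\eta)$. Then $F(z)=y$ iff $z$ is in the range of $g_\ell$ and
\[
\exists\eta\ \bigl(y=y_\eta\ \wedge\ \psi(z,y_\eta,w_\eta)\ \wedge\ \forall\eta'<\eta\ \neg\psi(z,y_{\eta'},w_{\eta'})\bigr).
\]
The map $g_\ell$ is total and $\Sigma_{\ell+1}$, while $\psi$ is $\Pi_\ell$. So $F$ is $\Sigma_{\ell+1}$, that is, $\Sigma^1_{\ell+2}$.

(\ref{u2}) Write the set as the section at $z$ of a $\Sigma^1_{\ell+2}$ set $P$. The singleton $\{F(z)\}$ is $\Sigma^1_{\ell+2}(z)$, so $F(z)$ is $\Delta^1_{\ell+2}(z)$.

(\ref{u3}) Let $Y$ be such a set. There is $\eta<\om_1$ such that $Y\cap M_\ell$ is included in $Y'=\{g_\ell(\eta'):\eta'<\eta\}$. Some real $z'\in M_\ell$ codes an enumeration of $Y'$. The set $Y\setminus Y'$ is $\Sigma^1_{\ell+2}(z,z')$ and has no elements in $M_\ell$. By (\ref{u2}) it is empty.
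\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(\ref{m1})--(\ref{m4})]
Let $n$ be finite, and argue in $N$. By Corollary~\ref{hod}, the $\OD$ reals are the reals of $M=M_{n-2}$.

By Lemmas \ref{def} and \ref{class}, the relation $y\mathrel{\Eo}a_\xi$ between $y$ and $\xi$ is $\Pi_{n-1}$. So $[a]_{\Eo}$ is $\Pi^1_n$. By \eqref{indep}, $a_\xi\notin N_A$ whenever $\ang{\nu,\xi}\notin A$. In particular $a\notin M$, so no element of $[a]_{\Eo}$ is $\OD$. This proves (\ref{m1}).

Claim (\ref{m2}) is the classical basis theorem if $k=2$, and it is Lemma~\ref{unif}(\ref{u2}) with $\ell=k-2$ if $3\le k\le n$. Claim (\ref{m3}) and the first half of (\ref{m4}) follow from Lemma~\ref{unif} with $\ell=n-2$.

For the second half of (\ref{m4}), let $P$ consist of the pairs $\ang{w,y}$ such that $w$ is a constructible real coding a countable ordinal $\xi$, and $y\mathrel{\Eo}a_\xi$. This set is $\Pi_{n-1}$, hence $\Pi^1_n$. Suppose that a function $F$ uniformizes $P$ and is definable from ordinals and a real $z$. By Lemma~\ref{names}, $z\in N_A$ for a set $A\in\rL$ consisting of all coding roots and countably many top roots. Choose $\xi$ with $\ang{\nu,\xi}\notin A$, and a code $w\in\rL$ of $\xi$. By Lemma~\ref{hom}, $F(w)\in N_A$. Then $a_\xi\in N_A$, a contradiction.
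\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Let $n=\om$, and argue in $N$. The class $[a]_{\Eo}$ is $\OD$ by Lemma~\ref{class}, as $V_\om\in\rL$. It has no $\OD$ elements, because $a\notin M=\HOD$. Every finite $\ell\ge1$ is now a coding level, and $M_\ell\subseteq\HOD$. So Lemma~\ref{unif}, together with the classical basis theorem for $k=2$, gives the remaining claims.
\end{proof}

\section{The inner model $\rL[a]$}

It remains to check that our real $a$ also witnesses Theorem~\ref{KL}. The argument is essentially that of \cite{kl18}. We use the following known fact (\cite{gri}; see also \cite[\S5]{kl18}): if $f:2^\om\to2^\om$ is Borel, then every Silver condition has an extension $p$ such that $f$ is constant or injective on $[p]$.

\begin{proof}[Proof of Theorem~\ref{main}(\ref{m5})]
Let $i=\ang{\ang{\nu,0},\La}$. Identify conditions living on $\{i\}$ with Silver conditions, and put $\bP^0=\bP\res\{i\}$ and $G^0=G\cap\bP^0$. Then $G^0$ is $\bP^0$-generic over $\rL$, and $\rL[G^0]=\rL[a]$. As in Lemma~\ref{hom}, any two members of $\bP^0$ have extensions which are exchanged by flipping finitely many bits. Hence $\HOD=\rL$ in $\rL[a]$, and $a$ is not $\OD$ there. The class $[a]_{\Eo}$ is $\Pi^1_n$ in $\rL[a]$ by Lemmas \ref{def} and \ref{class}.

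Let $1\le m<\nu$, and let $D$ be a $\mathbf\Sigma_m$ set of Silver conditions in $\rL$. Apply Lemma~\ref{decide} to $\{q:q_i\in D\}$. Since $\bP_m$ does not restrict column $i$, we obtain:
\begin{itemize}
\item[$(\dagger)$] some member of $G^0$ belongs to $D$ or has no extension in $D$.
\end{itemize}
As in Lemma~\ref{names}, every real of $\rL[a]$ is $f(a)$ for a Borel map $f$ coded in $\rL$. The Silver conditions on which $f$ is constant or injective form a dense $\mathbf\Delta_1$ set, so by $(\dagger)$ one of them is in $G^0$. By absoluteness, $f(a)\in\rL$ in the first case and $a\in\rL[f(a)]$ in the second. Thus $a$ is minimal.

Now repeat Definition~\ref{forc} for Silver conditions, with codes of Borel maps $2^\om\to2^\om$ as names, and with the whole Silver forcing in place of $\bP_{k-1}$ in (III). The proofs of Lemmas \ref{complex} and \ref{truth} apply to $\rL[a]$ and $G^0$, with $(\dagger)$ in place of Lemma~\ref{decide}. The new relation is invariant under all translations $t\mapsto t+h$, $h\in2^\om\cap\rL$, by the induction used in Lemma~\ref{inv}.

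Suppose that in $\rL[a]$ the set $Y=\{y:\exists w\,\psi(y,w)\}$, where $\psi$ is $\Pi^1_{n-1}$, contains a nonconstructible real $f(a)$, with a witness $f'(a)$. There is $p\in G^0$ such that $p\fo\psi(f,f')$ and $f$ is injective on $[p]$. If $h\in2^\om\cap\rL$ vanishes on $\dom p$, then invariance gives $p\fo\psi(f(\cdot+h),f'(\cdot+h))$, so $f(a+h)\in Y$. These reals are pairwise distinct, so $Y$ is uncountable. Hence every countable $\Sigma^1_n$ set in $\rL[a]$ is a subset of $\rL$. Being definable, it belongs to $\HOD=\rL$.
\end{proof}

Lemma~\ref{unif} uniformizes $\Sigma^1_n$ sets over $\OD$ points only, and we leave the following open.

\begin{problem}
Let $n\ge3$. Is it consistent, relative to ZFC alone, that full lightface $\Sigma^1_n$ uniformization holds while some $\Pi^1_n$ $\Eo$ class has no $\OD$ elements?
\end{problem}

\end{document}
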